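\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cpr}{cpr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{An exact path rule and sharp bounds for marginal effects in logistic regression models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a recursive linear system, a total effect is a sum over paths of products of coefficients. We prove an exact analogue on the log odds scale, for a binary response and any Directed Acyclic Graph of binary and continuous mediators. Each path contributes one term: a product of its coefficients, times a weight in $(0,1]$. At a binary mediator the product $ab$ is replaced by $4\artanh\{\tanh(a/4)\tanh(b/4)\}$. There is no residual term and no rare outcome assumption, interactions are allowed, and the bound on each term is optimal for every value of its coefficients. The rule extends to binary confounders. For one mediator or confounder of arbitrary type and dimension, we find the exact range of the marginal effect, and hence a necessary and sufficient condition for effect reversal to be possible. For a general graph with given slopes, we show that finding the range is NP-hard, even approximately.
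\end{abstract}

\section{Introduction}

This paper concerns what the coefficients of a system of conditional models say about the marginal effect of a treatment $X$ on a binary response $Y$. In mediation analysis one wants to split that effect among the paths from $X$ to $Y$. In sensitivity analysis one wants to know which values it can take when only the strength of each dependence is specified.

We begin with a single third variable $W$, of any type, and determine the exact range of the marginal effect (Theorem~\ref{th:range}). We then turn to a general Directed Acyclic Graph (DAG). The main result is an exact path rule with an optimal bound on each term (Theorem~\ref{th:path}), which we extend to confounded treatments (Theorem~\ref{th:trek}). Last, we show that the exact range admits no efficiently computable extension to all DAGs unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{th:hard}).

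The linear theory is due to \citet{Wright} and \citet{Cochran}. Our starting point is \citet{SD}, who derived an exact logistic formula for one binary mediator and observed that its multipliers are at most one in modulus. They treat several binary mediators by iteration, with a Taylor approximation when $X$ is continuous. \citet{Doretti} obtain exact natural effects for one binary mediator. \citet{Raggi} split the marginal effect into direct, indirect and residual parts, and extend these definitions to several binary mediators. For continuous mediators, the product formula of \citet{Gasparin} is approximate, and that of \citet{Kundu} assumes a rare outcome. To our knowledge, an exact rule with one signed and sharply bounded term per path has not been given.

Several ingredients are known. When $X$ has no conditional effect, our bound reduces to the factor studied by \citet{Yanagawa} and \citet{Lee}; see \citet{Leppala} for E-values on the odds ratio scale. The underlying inequality, Lemma~\ref{le:birk}, is a case of the sharpened form of the contraction theorem of \citet{Birkhoff} given by \citet{Cohen}. Our modified product is, up to scale, the tanh rule of decoding theory \citep{Hagenauer}. Unsigned bounds that propagate contraction coefficients through a network appear in \citet{Evans} and \citet{Ihler}. Sign rules without magnitudes are in \citet{Wellman} and \citet{VR}, and trek rules for correlations of binary variables are in \citet{Danks}. \citet{Knaeble} give a necessary odds ratio condition for reversal by a binary covariate.

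\section{Theory}

Let $W$ take values in any measurable space, with a positive density $q(w\mid x)$ relative to a measure not depending on $x$. Write $\sigma(z)=e^z/(1+e^z)$ and
\[
\eta(x,w)=\logit P(Y=1\mid X=x,W=w),\qquad \ell(x)=\logit P(Y=1\mid X=x).
\]
The model of \citet{SD} is the case of a binary $W$ with
\begin{equation}\label{eq:sd}
\eta(x,w)=\beta_0+\beta_xx+\beta_ww+\beta_{xw}xw,\qquad
\logit P(W=1\mid X=x)=\gamma_0+\gamma_xx.
\end{equation}

For a continuous treatment, the marginal effect is $\beta(x)=\ell'(x)$. Put
\[
b(w)=\partial\eta(x,w)/\partial x,\qquad s(w)=\partial\log q(w\mid x)/\partial x,
\]
and assume that these derivatives are uniformly bounded in a neighbourhood of $x$. With $p=\sigma\{\eta(x,W)\}$, $\mu=E(p)$ and all expectations conditional on $X=x$,
\begin{equation}\label{eq:cont}
\beta(x)=\frac{E\{p(1-p)b(W)\}}{\mu(1-\mu)}+E\{s(W)\mid Y=1\}-E\{s(W)\mid Y=0\};
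\end{equation}
see Appendix~2. Under \eqref{eq:sd}, this elementary identity becomes the formula of \citet{SD}. For a binary treatment, the marginal effect is the log cross-product ratio $\log\cpr(Y,X)=\ell(1)-\ell(0)$, and we put instead
\[
b(w)=\eta(1,w)-\eta(0,w),\qquad s(w)=\log\{q(w\mid1)/q(w\mid0)\}.
\]

All our results involve the product
\[
a\star c=4\artanh\{\tanh(a/4)\tanh(c/4)\}.
\]
It is commutative and associative, has the sign of $ac$, and satisfies $|a\star c|\le\min(|a|,|c|,|ac|/4)$. We write $\osc f=\sup f-\inf f$ and $a^{\pm}=\max(\pm a,0)$.

\begin{theorem}\label{th:range}
For continuous $X$, let $\theta=\beta(x)$ and $T(a)=a\tanh(\delta/4)$. For binary $X$, let $\theta=\log\cpr(Y,X)$, $T(a)=a\star\delta$ and $x=0$. If
\[
b_L\le b(w)\le b_U\ \text{ for all }w,\qquad \osc s\le\gamma,\qquad \osc\eta(x,\cdot)\le\delta,
\]
then
\begin{equation}\label{eq:range}
b_L-T\{\gamma+T(b_L^+)\}\ \le\ \theta\ \le\ b_U+T\{\gamma+T(b_U^-)\}.
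\end{equation}
Every value strictly between these limits occurs under the same constraints, already in model \eqref{eq:sd} with $\beta_{xw}=0$.
\end{theorem}

The proof is in Appendix~2. The range is taken over all prevalences of $W$ and $Y$. The outer $T$ in \eqref{eq:range} transmits an association through $W$, and the inner $T$ accounts for non-collapsibility.

Two consequences are worth stating. First, if $W$ is independent of a continuous $X$ and $b(w)=\beta_x\ne0$ is constant, then
\[
\cosh^{-2}(\delta/4)\le\beta(x)/\beta_x\le1.
\]
The upper limit is the attenuation result of \citet{NJ}, and the lower limit is its sharp converse. Second, if $b_L>0$, a negative marginal effect is compatible with the constraints if and only if
\begin{equation}\label{eq:rev}
\begin{aligned}
2b_L&<\gamma\sinh(\delta/2)&&\text{for continuous }X,\\
\sinh(b_L/2)&<\tanh(\gamma/4)\sinh(\delta/2)&&\text{for binary }X.
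\end{aligned}
\end{equation}
For $\gamma=0$ reversal is impossible, in agreement with \citet{CW}. For binary $X$ with $e^\gamma=4$ and $e^\delta=9$, the threshold for the conditional odds ratio is $(4+\sqrt{97})^2/81\approx2.37$. The classical factor $e^{\gamma\star\delta}=1.96$, valid in the rare outcome limit, is therefore not a safe threshold for a common outcome.

For binary $X$, $\osc s$ is the supremum of the log odds ratios between $X$ and pairs of values of $W$. It does not depend on the direction of the arrow between them, so the theorem applies equally to a confounder. Observed covariates $C$ are included by reading every statement conditionally on $C=c$.

\section{Multiple mediators}

Let $W_0=X,W_1,\ldots,W_k,W_{k+1}=Y$ be the nodes of a DAG, numbered in the order in which they are generated. Each $W_j$ with $j\ge1$ has a predictor $\eta_j$, which is a function of its parents, and is of one of two types:
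\begin{align*}
\text{binary:}&\quad \logit P(W_j=1\mid W_0,\ldots,W_{j-1})=\eta_j,\\
\text{continuous:}&\quad W_j=\eta_j+\varepsilon_j.
\end{align*}
The error $\varepsilon_j$ is independent of the earlier variables and has any distribution. The outcome is binary.

The \emph{local coefficients} of the arrow $W_i\to W_j$ are the difference quotients of $\eta_j$ in $w_i$, the other arguments being fixed. We assume that they lie in a compact interval $J_{ij}$. For a linear predictor $\eta_j=\alpha_j+\sum_i\beta_{ij}w_i$ we take $J_{ij}=\{\beta_{ij}\}$. When all variables are binary the assumption always holds, whatever the order of the interactions.

Consider a directed path $\pi$ with $n$ binary interior nodes. Cutting it at these nodes gives $n+1$ pieces. Let $c_0,\ldots,c_n$ be the ordinary products of the coefficients along the successive pieces, and define
\[
S_\pi(h)=(hc_0)\star c_1\star\cdots\star c_n,\qquad
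S_\pi'(0)=c_0\prod_{r=1}^n\tanh(c_r/4).
\]

\begin{theorem}\label{th:path}
Suppose that the predictors are linear. For any two levels $x$ and $x+h$ of the treatment,
\begin{equation}\label{eq:path}
\ell(x+h)-\ell(x)=\sum_\pi\omega_\pi S_\pi(h),\qquad 0<\omega_\pi\le1,
\end{equation}
where $\pi$ runs over the directed paths from $X$ to $Y$. For continuous $X$, also
\begin{equation}\label{eq:dpath}
\beta(x)=\sum_\pi\tilde\omega_\pi S_\pi'(0),\qquad 0<\tilde\omega_\pi\le1.
\end{equation}
For nonlinear predictors the same holds, each term being evaluated at some choice of coefficients in the intervals $J_{ij}$. In that case, \eqref{eq:dpath} requires the predictors to be continuously differentiable in their continuous arguments.

The bound $1$ is optimal for every path and all values of its coefficients: if the DAG consists of that path and the errors vanish, it is attained for suitable intercepts.
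\end{theorem}

Appendix~3 proves the theorem by an explicit recursion for the terms. The weights depend on $x$, $h$ and all the parameters. They also depend on an ordering of the paths, so they are not unique.

With linear predictors, the term of a path has the sign of the product of its coefficients, and vanishes exactly when one of them does. The bound $|a\star c|\le|ac|/4$ gives Wright's rule in its usual shape,
\[
\beta(x)=\sum_\pi\lambda_\pi\prod_{(i\to j)\in\pi}\beta_{ij},\qquad 0<\lambda_\pi\le4^{-n(\pi)},
\]
where $n(\pi)$ counts the binary mediators on $\pi$. It also follows that, whatever the intercepts and the error distributions,
\[
-\sum_\pi S_\pi(h)^-\le\ell(x+h)-\ell(x)\le\sum_\pi S_\pi(h)^+.
\]
As an example, take a continuous $X$ and two binary mediators in a complete DAG, the graph for which \citet{SD} use a Taylor expansion. With $t_{ij}=\tanh(\beta_{ij}/4)$, we have exactly
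\[
\beta(x)=\tilde\omega_1\beta_{03}+\tilde\omega_2\beta_{01}t_{13}+\tilde\omega_3\beta_{02}t_{23}+\tilde\omega_4\beta_{01}t_{12}t_{23}.
\]

The linear rule covers common causes as well as mediators, and so does ours. Let $X$ be binary and preceded by binary variables $U_1,\ldots,U_m$. These variables and $X$ are generated by logistic regressions, and each may be a parent of any later node. A \emph{back-door trek} is a pair $(\pi,\rho)$ of directed paths starting at the same $U_j$, where $\pi$ ends at $X$, and $\rho$ ends at $Y$ and avoids $X$. As in the linear trek rule of \citet{Sullivant}, the two paths may share further nodes.

\begin{theorem}\label{th:trek}
With linear predictors, the log odds ratio after marginalization over all confounders and mediators is
\begin{equation}\label{eq:trek}
\log\cpr(Y,X)=\sum_\pi\omega_\pi S_\pi(1)+\sum_{(\pi,\rho)}\omega_{\pi\rho}\,\{S_\pi(1)\star S_\rho(1)\}.
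\end{equation}
The sums run over the directed paths from $X$ to $Y$ and over the back-door treks, and all weights lie in $(0,1]$. For nonlinear predictors, each $S_\pi$ and $S_\rho$ is evaluated at some choice of coefficients in the intervals of local coefficients.
\end{theorem}

The proof is in Appendix~4. We do not know whether the treks whose two paths meet again can be dropped while keeping the weights in $(0,1]$.

The bounds of Theorem~\ref{th:path} are optimal one path at a time, but need not be attained simultaneously. One would like the exact range for every DAG, as Theorem~\ref{th:range} provides for one mediator. The last result gives the exact maximum for a class of trees and shows the obstacle in general. Its proof is in Appendix~5.

\begin{theorem}\label{th:hard}
Let all variables be binary, with linear predictors and no confounders. Put $\beta_{ij}=0$ for a missing arrow. For given slopes, let $\theta^*$ be the supremum of $\log\cpr(Y,X)$ over the intercepts.
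\begin{enumerate}
\item[(a)] Define $B_i=|\beta_{i,k+1}|+\sum_{j=i+1}^k|\beta_{ij}|\star B_j$ for $i=k,\ldots,0$. Then $|\log\cpr(Y,X)|\le B_0$. If the slopes are nonnegative and each mediator has at most one parent, then $\theta^*=B_0$.
\item[(b)] For a general DAG with rational slopes, it is NP-hard to decide whether some intercepts give $\log\cpr(Y,X)$ the sign opposite to $\beta_{0,k+1}$. For every fixed $\epsilon\in(0,1)$, it is NP-hard to approximate a positive $\theta^*$ within a factor $k^{1-\epsilon}$.
\end{enumerate}
\end{theorem}

\appendix

\section*{Appendix 1}

We collect some tools. Write $u\preceq v$ if $u=\omega v$ for some $\omega\in(0,1]$. This relation is transitive. It is preserved by $u\mapsto au$, $u\mapsto a\star u$ and $u\mapsto\tanh(u/4)$, because each of these maps is odd and either strictly monotone or zero. Define
\[
\Delta(z;c)=\sigma(z+c)-\sigma(z),\qquad
D(z;a,c)=\log\frac{(1+e^{z+a+c})(1+e^z)}{(1+e^{z+a})(1+e^{z+c})}.
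\]
With $y=z+(a+c)/2$, direct calculation gives
\[
\Delta(z;c)=\frac{\sinh(c/2)}{\cosh(z+c/2)+\cosh(c/2)},\qquad
e^{D(z;a,c)}=\frac{\cosh y+\cosh\{(a+c)/2\}}{\cosh y+\cosh\{(a-c)/2\}}.
\]
Hence
\begin{equation}\label{eq:D}
\Delta(z;c)\preceq\tanh(c/4),\qquad D(z;a,c)\preceq a\star c,
\end{equation}
with equality at $z=-c/2$ and $z=-(a+c)/2$ respectively. Both functions tend to zero as $|z|\to\infty$. Since $D(z;a,c)=\int_0^a\int_0^c\sigma'(z+r+t)\,dt\,dr$ and $\sigma'\le1/4$, we get $|a\star c|\le|ac|/4$. The function $D$ is symmetric in $a$ and $c$, and
\begin{equation}\label{eq:split}
\begin{split}
D(z;a,c_1+c_2)&=D(z;a,c_1)+D(z+c_1;a,c_2),\\
\Delta(z;c_1+c_2)&=\Delta(z;c_1)+\Delta(z+c_1;c_2).
\end{split}
\end{equation}

For a probability measure $P$ and a measurable function $f$, let $\Lambda_P(f)=\logit\int\sigma(f)\,dP$. This is the marginal logit produced by the conditional logit $f$.

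\begin{lemma}\label{le:avg}
If $f_1-f_0$ is bounded and $f_t=f_0+t(f_1-f_0)$, then
\[
\Lambda_P(f_1)-\Lambda_P(f_0)=\int(f_1-f_0)\,dA,\qquad
\frac{dA}{dP}=\int_0^1\frac{\sigma'(f_t)}{\sigma'\{\Lambda_P(f_t)\}}\,dt.
\]
The measure $A=A[P,f_0,f_1]$ is positive, with total mass in $(0,1]$.
\end{lemma}

\begin{proof}
Differentiate $\Lambda_P(f_t)$ in $t$ and integrate. For the mass, put $p=\sigma(f_t)$ and $\mu=\int p\,dP$. Then $\sigma'\{\Lambda_P(f_t)\}=\mu(1-\mu)$, while $0<\int\sigma'(f_t)\,dP=\mu(1-\mu)-\var(p)$.
\end{proof}

The next lemma restates a computation of \citet{SD}.

\begin{lemma}\label{le:bin}
Let $P_u$ be the Bernoulli law with logit $u$. Put
\[
d=f(1)-f(0),\qquad g=u+\log\frac{1+e^{f(0)}}{1+e^{f(1)}}.
\]
Then $\Lambda_{P_u}(f)=f(0)+\log\{(1+e^{g+d})/(1+e^g)\}$. Consequently,
\[
\Lambda_{P_{u+a}}(f)-\Lambda_{P_u}(f)=D(g;a,d),\qquad
\partial\Lambda_{P_u}(f)/\partial u=\Delta(g;d).
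\]
\end{lemma}

\begin{proof}
The marginal odds are $[\sigma\{f(0)\}+e^u\sigma\{f(1)\}]/[\sigma\{-f(0)\}+e^u\sigma\{-f(1)\}]$. Multiply numerator and denominator by $1+e^{f(0)}$.
\end{proof}

\begin{lemma}\label{le:birk}
If $u$ and $v$ are random variables with $\osc u\le a$ and $\osc v\le c$, then
\[
\left|\log\frac{E(e^{u+v})}{E(e^u)E(e^v)}\right|\le a\star c,\qquad
\left|\frac{E(ue^v)}{E(e^v)}-E(u)\right|\le a\tanh(c/4).
\]
\end{lemma}

\begin{proof}
After adding constants, $e^u=1+(e^a-1)\xi$ and $e^v=1+(e^c-1)\zeta$ with $\xi,\zeta\in[0,1]$. By symmetry, assume that $r=E(\xi)\le t=E(\zeta)$. Since $\cov(\xi,\zeta)\le r(1-t)$, the first ratio is at most
\[
1+\frac{(e^a-1)(e^c-1)r(1-t)}{\{1+(e^a-1)r\}\{1+(e^c-1)t\}}.
\]
This is nondecreasing in $r$. At $r=t$ it equals $\exp D(\logit t;a,c)$, or $1$ if $t\in\{0,1\}$, so it is at most $e^{a\star c}$. Reweighting the probability measure by $e^u$ and replacing $u$ by $-u$ inverts the ratio, which gives the lower bound. For the second inequality, apply the first to $\epsilon u$, divide by $\epsilon$ and let $\epsilon\downarrow0$.
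\end{proof}

\section*{Appendix 2}

We prove \eqref{eq:cont}, Theorem~\ref{th:range} and \eqref{eq:rev}. Put $t=\tanh(\delta/4)$.

Let $X$ be continuous. Differentiation under the integral gives $E(s)=0$ and
\[
d\mu/dx=E\{p(1-p)b\}+E(sp)=E\{p(1-p)b\}+\cov(s,Y).
\]
Division by $\mu(1-\mu)$ gives \eqref{eq:cont}. The law of $W$ given $Y=1$ is its law given $Y=0$ reweighted by $e^{\eta(x,\cdot)}$. By Lemma~\ref{le:birk}, every bounded $f$ therefore satisfies
\[
|E\{f(W)\mid Y=1\}-E\{f(W)\mid Y=0\}|\le t\osc f.
\]
So the difference of expectations in \eqref{eq:cont} is at most $\gamma t$ in modulus. The first term of \eqref{eq:cont} lies between $(1-R)b_L$ and $(1-R)b_U$, where
\[
0\le R=\frac{\var(p)}{\mu(1-\mu)}=E(p\mid Y=1)-E(p\mid Y=0)\le t\osc p\le t^2,
\]
the last step by \eqref{eq:D}. Hence it lies between $b_L-t^2b_L^+$ and $b_U+t^2b_U^-$, which proves \eqref{eq:range}.

Let $X$ be binary. Write $\eta=\eta(0,\cdot)$, and let $F_0$ and $F_1$ be the laws of $W$ given $X=0$ and $X=1$. The effect $\theta=\Lambda_{F_1}(\eta+b)-\Lambda_{F_0}(\eta)$ is increasing in the function $b$. We may therefore take $b$ constant, equal to $b_L$ for the lower bound and to $b_U$ for the upper bound. Let $Q$ be the law of $W$ given $X=0$ and $Y=0$, which is proportional to $(1+e^\eta)^{-1}F_0$. The marginal odds are $E_Q(e^\eta)$ at $X=0$ and $e^bE_Q(e^{u+\eta})/E_Q(e^u)$ at $X=1$, where
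\[
u=s-\log\frac{1+e^{\eta+b}}{1+e^\eta}.
\]
Increments of the logarithm have the form $D(z;b,d)$ with $|d|\le\delta$. Thus $\osc u\le\gamma+T(|b|)$, and Lemma~\ref{le:birk} gives
\begin{equation}\label{eq:two}
|\theta-b|\le T\{\gamma+T(|b|)\}.
\end{equation}
This is the required lower bound when $b\ge0$ and the required upper bound when $b\le0$. For the other two cases, write
\[
\theta=\{\Lambda_{F_1}(\eta+b)-\Lambda_{F_1}(\eta)\}+\{\Lambda_{F_1}(\eta)-\Lambda_{F_0}(\eta)\}.
\]
The first bracket lies between $0$ and $b$, by Lemma~\ref{le:avg}. The second is at most $T(\gamma)$ in modulus, by \eqref{eq:two} with $b=0$.

For sharpness, take model \eqref{eq:sd} with $\beta_{xw}=0$, $\beta_w=\delta$, $\beta_x\in[b_L,b_U]$ and $|\gamma_x|\le\gamma$. Let $v=\eta(x,0)$, and let $g$ be as in Lemma~\ref{le:bin} at $X=x$. As the intercepts vary, $(v,g)$ covers $\mathbb R^2$. For continuous and binary $X$ respectively, the lemma gives
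\[
\theta=\beta_x+\Delta(g;\delta)\{\gamma_x-\beta_x\Delta(v;\delta)\},\qquad
\theta=\beta_x+D\{g;\gamma_x-D(v;\beta_x,\delta),\delta\}.
\]
Take $\beta_x=b_L$ and $\gamma_x=-\gamma$. If $b_L\ge0$, choose first $v$ and then $g$ to give equality in \eqref{eq:D}; the lower limit is attained. If $b_L<0$, let $v\to-\infty$ and choose $g$ in the same way; the lower limit is approached. The upper limit is symmetric. The parameter set is connected and $\theta$ is continuous on it, so all intermediate values occur.

For continuous $X$ and $b_L>0$, the lower limit is negative exactly when $b_L<\gamma t/(1-t^2)$. For binary $X$, put $r=\tanh(b_L/4)$ and $c=\tanh(\gamma/4)$. By the addition formula for $\tanh$, the lower limit is negative exactly when $r<t(c+rt)/(1+crt)$, that is, when $r/(1-r^2)<ct/(1-t^2)$. Since $2t/(1-t^2)=\sinh(\delta/2)$ and $2r/(1-r^2)=\sinh(b_L/2)$, we obtain \eqref{eq:rev}.

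\section*{Appendix 3}

We prove Theorem~\ref{th:path}, removing the innermost mediator first, as \citet{SD} do. Let $\ell_j(w_0,\ldots,w_j)$ be the logit of $Y$ given $W_0,\ldots,W_j$. Then $\ell_k=\eta_{k+1}$ and $\ell_0=\ell$.

Let $I_\pi(h)$ be the set of numbers $\omega S_\pi(h)$, where $0<\omega\le1$ and the coefficients range over the intervals $J_{ij}$. This set is bounded, and it is an interval because it is a continuous image of a connected set. It is also closed under multiplication by numbers in $(0,1]$. It therefore has the following \emph{averaging property}: if a function takes values in $I_\pi(h)$, then so does its integral against any positive measure of mass in $(0,1]$.

We prove the next claim by downward induction on $j$. Let $w$ and $\tilde w$ be values of $(W_0,\ldots,W_j)$ that differ only in coordinate $i$, and put $h=\tilde w_i-w_i$. Then
\begin{equation}\label{eq:claim}
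\ell_j(\tilde w)-\ell_j(w)=\sum_\pi e^j_\pi(w,\tilde w),\qquad e^j_\pi(w,\tilde w)\in I_\pi(h),
\end{equation}
for measurable functions $e^j_\pi$. Here $\pi$ runs over the directed paths from $W_i$ to $Y$ whose nodes after the first have index greater than $j$. The case $j=0$ is \eqref{eq:path}.

For $j=k$, the only possible path is the arrow $W_i\to Y$, and its term is $\eta_{k+1}(\tilde w)-\eta_{k+1}(w)$. Assume the claim for $j$, and let $w,\tilde w$ now be values of $(W_0,\ldots,W_{j-1})$. Let $P$ and $\tilde P$ be the corresponding laws of $W_j$, and put
\[
f=\ell_j(w,\cdot),\qquad\tilde f=\ell_j(\tilde w,\cdot),\qquad a=\eta_j(\tilde w)-\eta_j(w).
\]
Then
\begin{equation}\label{eq:step}
\ell_{j-1}(\tilde w)-\ell_{j-1}(w)=\{\Lambda_{\tilde P}(\tilde f)-\Lambda_{\tilde P}(f)\}+\{\Lambda_{\tilde P}(f)-\Lambda_P(f)\}.
\end{equation}

\emph{Paths that avoid $W_j$.} By \eqref{eq:claim}, $\tilde f-f$ is bounded. By Lemma~\ref{le:avg}, the first bracket is the sum over these paths of
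\[
e^{j-1}_\pi(w,\tilde w)=\int e^j_\pi\{(w,v),(\tilde w,v)\}\,A[\tilde P,f,\tilde f](dv).
\]
Each term lies in $I_\pi(h)$ by the averaging property.

If there is no arrow $W_i\to W_j$, the second bracket is zero and the step is complete. Otherwise $a=hc$ for some $c\in J_{ij}$. The remaining paths are $i\rho_1,\ldots,i\rho_N$, formed by putting that arrow in front of the paths $\rho_1,\ldots,\rho_N$ from $W_j$ to $Y$, listed in any fixed order.

\emph{Paths through a binary $W_j$.} By \eqref{eq:claim} applied to coordinate $j$,
\[
d=f(1)-f(0)=\sum_{r=1}^Nd_r,\qquad d_r=e^j_{\rho_r}\{(w,0),(w,1)\}\in I_{\rho_r}(1).
\]
Take $g$ from Lemma~\ref{le:bin} with $u=\eta_j(w)$, and put $g_r=g+d_1+\cdots+d_{r-1}$. The second bracket is $D(g;a,d)$, which by \eqref{eq:split} is the sum of the terms
\[
e^{j-1}_{i\rho_r}(w,\tilde w)=D(g_r;a,d_r).
\]
For some admissible coefficients we have $d_r\preceq S_{\rho_r}(1)$. Hence, by \eqref{eq:D},
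\[
D(g_r;a,d_r)\preceq a\star d_r\preceq(hc)\star S_{\rho_r}(1)=S_{i\rho_r}(h),
\]
so the term lies in $I_{i\rho_r}(h)$.

\emph{Paths through a continuous $W_j$.} Now $\tilde P$ is $P$ shifted by $a$, so $\Lambda_{\tilde P}(f)=\Lambda_P\{f(\cdot+a)\}$. By \eqref{eq:claim} and Lemma~\ref{le:avg}, the second bracket is the sum of the terms
\[
e^{j-1}_{i\rho_r}(w,\tilde w)=\int e^j_{\rho_r}\{(w,v),(w,v+a)\}\,A[P,f,f(\cdot+a)](dv).
\]
Each lies in $I_{\rho_r}(hc)\subseteq I_{i\rho_r}(h)$. This completes the induction.

For \eqref{eq:dpath}, define $I'_\pi$ like $I_\pi(h)$, with $S'_\pi(0)$ in place of $S_\pi(h)$. It also has the averaging property. We claim that $\ell_j$ is continuously differentiable in its continuous arguments, and that each such derivative $\partial_i\ell_j$ is a sum of terms in $I'_\pi$, over the same paths as in \eqref{eq:claim}. This is clear for $j=k$. If it holds for $j$, the derivatives of $\ell_j$ are bounded. Dominated convergence then shows that $\ell_{j-1}$ is continuously differentiable. With $A=A[P,f,f]$, the chain rule and Lemma~\ref{le:bin} give
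\[
\partial_i\ell_{j-1}=\int\partial_i\ell_j\,dA+\partial_i\eta_j\times
\begin{cases}
\sum_r\Delta(g_r;d_r),&W_j\text{ binary},\\[2pt]
\int\partial_j\ell_j\,dA,&W_j\text{ continuous}.
\end{cases}
\]
The first integral gives the terms of the paths that avoid $W_j$. If the arrow $W_i\to W_j$ is present, then $\partial_i\eta_j\in J_{ij}$. In the binary case, $\Delta(g_r;d_r)\preceq\tanh\{S_{\rho_r}(1)/4\}$. In the continuous case, the last integral is a sum of terms in $I'_{\rho_r}$. In both cases, multiplication by $\partial_i\eta_j$ gives terms in $I'_{i\rho_r}$, as required.

Finally, suppose that the DAG is a single path and the errors vanish. Substituting for the continuous mediators leaves a chain of logistic regressions with slopes $c_0,\ldots,c_n$. At each mediator, $g$ can be given any value through that mediator's intercept. Choosing the intercepts from the last mediator to the first, so as to give equality in \eqref{eq:D}, makes the weight equal to one in \eqref{eq:path}, or in \eqref{eq:dpath}.

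\section*{Appendix 4}

The proof of Theorem~\ref{th:trek} rests on an analogue of the law of total covariance.

\begin{lemma}\label{le:mix}
Let $U,X,Y$ be binary, with a positive joint distribution. Put $\theta_u=\log\cpr(Y,X\mid U=u)$, $a=\log\cpr(X,U)$ and $c=\log\cpr(Y,U)$. Then
\[
\log\cpr(Y,X)=\lambda_0\theta_0+\lambda_1\theta_1+D(z;a,c)
\]
for some real $z$ and some $\lambda_0,\lambda_1>0$ with $\lambda_0+\lambda_1\le1$.
\end{lemma}

\begin{proof}
For a positive two-by-two table $p$, let
\[
H(p)=\Bigl(\sum_{x,y}1/p_{xy}\Bigr)^{-1}=\min\Bigl\{\sum_{x,y}p_{xy}\xi_{xy}^2:\sum_{x,y}\xi_{xy}=1\Bigr\}.
\]
As a minimum of linear functions, $H$ is concave. With the margins fixed, the log odds ratio increases from $-\infty$ to $\infty$ as a function of $p_{11}$, with derivative $1/H(p)$.

For $0\le t\le1$, let $p^{u,t}$ be the table with the margins of $(X,Y)$ given $U=u$ and with log odds ratio $t\theta_u$. The mixture $p^t=\sum_uP(U=u)p^{u,t}$ has margins that do not depend on $t$. Its log odds ratio $\psi(t)$ therefore satisfies
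\[
\psi(1)-\psi(0)=\sum_u\lambda_u\theta_u,\qquad
\lambda_u=P(U=u)\int_0^1\frac{H(p^{u,t})}{H(p^t)}\,dt.
\]
Concavity gives $\lambda_0+\lambda_1\le1$. At $t=0$, the variables $X$ and $Y$ are independent given $U$, and the laws of $(U,X)$ and $(U,Y)$ are unchanged. They form a chain $X\to U\to Y$ with coefficients $a$ and $c$. By Lemma~\ref{le:bin}, $\psi(0)=D(z;a,c)$ for some $z$.
\end{proof}

Now let $U=(U_1,\ldots,U_m)$ and $G_x(u)=\logit P(Y=1\mid U=u,X=x)$. Let $Y_0$ be a binary variable that, given $U$, has logit $G_0(U)$ and is independent of $X$. If $Q$ is the law of $U$ given $X=1$, then
\[
\log\cpr(Y,X)=\{\Lambda_Q(G_1)-\Lambda_Q(G_0)\}+\log\cpr(Y_0,X).
\]
Expand $G_1(u)-G_0(u)$ by Theorem~\ref{th:path}, for each $u$. By Lemma~\ref{le:avg} and the averaging property, the bracket gives the first sum in \eqref{eq:trek}.

Let $\Theta_j(u_1,\ldots,u_j)$ be the log odds ratio of $(Y_0,X)$ given $U_1,\ldots,U_j$. Then $\Theta_m=0$ and $\Theta_0=\log\cpr(Y_0,X)$. Lemma~\ref{le:mix}, applied conditionally on $U_1,\ldots,U_{j-1}$, gives
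\begin{equation}\label{eq:Theta}
\Theta_{j-1}=\lambda_0\Theta_j(\cdot,0)+\lambda_1\Theta_j(\cdot,1)+D(z;a,c),
\end{equation}
where $a$ and $c$ are the conditional log odds ratios of $U_j$ with $X$ and with $Y_0$.

Apply Theorem~\ref{th:path} with treatment $U_j$ and outcome $X$. It gives $a=\sum_\pi a_\pi$ with $a_\pi\preceq S_\pi(1)$, over the paths from $U_j$ to $X$. Apply it again with outcome $Y$, after setting $x=0$ in all predictors and deleting $X$. It gives $c=\sum_\rho c_\rho$ with $c_\rho\preceq S_\rho(1)$, over the paths from $U_j$ to $Y$ that avoid $X$. Using \eqref{eq:split} in both arguments and then \eqref{eq:D}, we get
\[
D(z;a,c)=\sum_{\pi,\rho}D(z_{\pi\rho};a_\pi,c_\rho),\qquad
D(z_{\pi\rho};a_\pi,c_\rho)\preceq S_\pi(1)\star S_\rho(1)
\]
for suitable $z_{\pi\rho}$. These are the terms of the treks that start at $U_j$. Iterating \eqref{eq:Theta} only integrates them against positive measures of mass in $(0,1]$. The set of numbers $\omega\{S_\pi(1)\star S_\rho(1)\}$ has the averaging property, for the same reason as $I_\pi(h)$. Hence $\Theta_0$ gives the second sum in \eqref{eq:trek}.

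\section*{Appendix 5}

For Theorem~\ref{th:hard}(a), put $B_{ij}=|\beta_{i,k+1}|+\sum_{l=j+1}^k|\beta_{il}|\star B_l$ for $i\le j$, so that $B_{jj}=B_j$. We claim that changing $w_i$ changes $\ell_j$ by at most $B_{ij}$. This is clear for $j=k$. If it holds for $j$, then by Lemmas~\ref{le:avg} and~\ref{le:bin} the two brackets in \eqref{eq:step} are bounded by $B_{ij}$ and $|\beta_{ij}|\star B_j$. Their sum is $B_{i,j-1}$, so the claim holds for $j-1$. The case $j=0$ is the stated bound.

Now let the slopes be nonnegative and each mediator have at most one parent. As $\alpha_{k+1}\to-\infty$, the function $\ell_j-\alpha_{k+1}$ tends to
\[
L_j=\log E\Bigl\{\exp\Bigl(\sum_{i=0}^k\beta_{i,k+1}W_i\Bigr)\Bigm|w_0,\ldots,w_j\Bigr\}.
\]
Suppose that $L_j$ is affine with slopes $B_{ij}$, as it is for $j=k$. Then $L_{j-1}$ is obtained by replacing $B_jw_j$ with $\log\{(1+e^{\eta_j+B_j})/(1+e^{\eta_j})\}$. This is constant if $W_j$ has no parent. If $W_j$ has the parent $W_i$, it is affine in $w_i\in\{0,1\}$ with slope $D(\alpha_j;\beta_{ij},B_j)$. The choice $\alpha_j=-(\beta_{ij}+B_j)/2$ makes that slope $\beta_{ij}\star B_j$. By induction $L_0$ has slope $B_0$, so $\theta^*=B_0$.

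For (b), we use two known facts about the size $N$ of a largest independent set in a graph with $n$ vertices. Deciding whether $N\ge K$, for a given positive integer $K$, is NP-hard \citep{Karp}. For each fixed $\epsilon>0$, so is approximating $N$ within a factor $n^{1-\epsilon}$ \citep{Zuckerman}. Both are stated there for cliques, which are the independent sets of the complementary graph.

Given the graph and a rational $r$, put $M=20n$ and $\tau=1/(10n^2)$. Take $k=2n$ mediators $V_1,\ldots,V_n,Z_1,\ldots,Z_n$, and write $Z=\sum_iZ_i$. Let the predictors of $V_i$, $Z_i$ and $Y$ be
\[
\alpha_i+MX,\qquad \alpha_i'+M\Bigl(V_i-\sum_{j\sim i}V_j\Bigr),\qquad \alpha+\tau(Z-rX),
\]
where $j\sim i$ denotes adjacency. Put $\Gamma=E(Z\mid X=1)-E(Z\mid X=0)$.

We first compare the marginal effect with $\Gamma$. For any law $P$ of $Z$ and any real $v$,
\[
\Lambda_P(v+\tau Z)=v+\log\frac{E\{e^{\tau Z}/(1+e^{v+\tau Z})\}}{E\{1/(1+e^{v+\tau Z})\}}=v+\tau\int_0^1E_t(Z)\,dt,
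\]
where $E_t$ refers to $P$ reweighted by $e^{t\tau Z}/(1+e^{v+\tau Z})$. The logarithm of this weight has oscillation at most $\tau n$. By Lemma~\ref{le:birk}, $|E_t(Z)-E(Z)|\le\tau n^2/4=1/40$. Hence, for all intercepts,
\begin{equation}\label{eq:lin}
|\tau^{-1}\log\cpr(Y,X)-(\Gamma-r)|\le1/20.
\end{equation}

Next, realize each mediator as the indicator that an independent standard logistic variable is below its predictor. Use the same logistic variables for $X=0$ and $X=1$. When $X$ goes from $0$ to $1$, no $V_i$ decreases. Thus $Z_i$ can increase only if $V_i$ increases and no $V_j$ with $j\sim i$ does. The indices at which $Z_i$ increases therefore form an independent set, and $\Gamma\le N$ for all intercepts.

Conversely, let $I$ be an independent set of size $N$. Take $\alpha_i=-M/2$ for $i\in I$, $\alpha_i=-3M/2$ for $i\notin I$, and $\alpha'_i=-M/2$ for all $i$. Outside an event of probability at most $4ne^{-M/2}$, all $2n$ logistic variables lie in $(-M/2,M/2)$. In that case $V_i=Z_i=X$ for $i\in I$, and $V_i=Z_i=0$ otherwise. Hence $\Gamma\ge N-8n^2e^{-10n}\ge N-1/20$.

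Together with \eqref{eq:lin}, these bounds give
\[
|\theta^*/\tau-(N-r)|\le1/10.
\]
For $r=K-1/2$, the direct coefficient $-\tau r$ is negative, and $\theta^*>0$ if and only if $N\ge K$. This proves the first assertion. For $r=0$ we have $0.9N\le\theta^*/\tau\le1.1N$. An approximation of $\theta^*$ within $(2n)^{1-\epsilon}$ would then approximate $N$ within $n^{1-\epsilon/2}$ for all large $n$. This proves the second.

\end{document}
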